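\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}

\title{Volumes of Fano 4-folds via the tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Fano 4-folds with canonical singularities have anticanonical volume less than $10^{76}$. This implies Birkar's explicit bound.
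\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed and has characteristic zero.

The volume $\vol(-K_X)=(-K_X)^d$ is the first numerical invariant of a Fano variety $X$ of dimension $d$ that one tries to control. For smooth $X$ it was bounded in terms of $d$ by Koll\'ar--Miyaoka--Mori \cite{KMM}. Birkar \cite{B-compl,B-BAB} bounded it for $\epsilon$-lc $X$, without explicit constants. For canonical 3-folds, Jiang--Zou \cite{JZ} obtained the bound $324$, which has since been lowered to the sharp value $72$ (see the introduction of \cite{BY}).

For canonical Fano 4-folds, Birkar \cite[Theorem 1.1]{B-4} proved that
$$
\vol(-K_X)\le (104M+8)^4, \qquad \text{where } M=840^2\,(2304\cdot 2^{512}+6)^3.
$$
This bound exceeds $10^{1800}$. More recently, Bie--Du--Yu \cite{BDY} found the optimal order of growth in $\epsilon$ of the volume in every dimension, with a constant that is not explicit in dimension 4. Bie--Yu \cite{BY} proved the sharp bound $3528$ for $\Q$-factorial Gorenstein canonical Fano 4-folds of Picard number one. We know of no proof other than Birkar's of an explicit bound for all canonical Fano 4-folds. Here we give a simpler one, which also yields a smaller number.

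\begin{thm}\label{t-4d}
If $X$ is a Fano 4-fold with canonical singularities, then
$$
\vol(-K_X)<10^{76}.
$$
In particular, $\vol(-K_X)\le (104M+8)^4$.
\end{thm}

It follows by applying the next statement twice.

\begin{thm}\label{t-ind}
Let $d\in\{3,4\}$, and let $b$ be a positive integer such that
\begin{equation}\label{e-b}
(-K_V)^n\le b\,(-K_V)^{n-1}\cdot S
\end{equation}
for every canonical Fano variety $V$ of dimension $0<n<d$ and every prime divisor $S$ on $V$. Then every canonical Fano variety $X$ of dimension $d$ satisfies
$$
\vol(-K_X)\le
\begin{cases}
(224b+36)^3 & \text{if } d=3,\\
(1470b+320)^4 & \text{if } d=4.
\end{cases}
$$
\end{thm}

The idea is to find a movable curve class $\alpha$, with $-K_X\cdot\alpha$ bounded, for which all Harder--Narasimhan slopes of $T_X$ are at least $1$. A count of jets then bounds the volume. If some slopes are less than $1$, the part of $T_X$ with slopes at least $1$ is tangent to a fibration. An MMP on its general fibre shows that $\alpha$ can be changed, at bounded cost, so that this part has larger rank. After at most $d-1$ changes it is all of $T_X$.

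The proof in \cite{B-4} builds a covering family of non-klt centres by tie-breaking. It studies them using the connectedness principle, the adjunction theorem of \cite[Theorem 4.2]{HMX}, the refinements of that theorem in \cite[\S 3]{B-compl}, and two MMPs. It also needs Jiang's estimate for $\epsilon$-lc surfaces \cite{J-vol}, through a volume bound for $\epsilon$-lc 3-folds which we neither use nor reprove. Our proof has no non-klt centres, no adjunction beyond restriction to a general fibre, and no $\epsilon$-lc estimates, and it runs one MMP. In their place we quote two standard theorems, on slopes of tensor products and on weak positivity. Like Birkar, we use the gap theorem and the index bound for 3-folds.

Several ideas below come from earlier work. Truncating a boundary, passing to a Mori fibre space and applying the gap theorem to its fibre is Birkar's device \cite{B-4}, and so is the use of the index bound. The jet estimate for the volume appears in Lyu--Zhang \cite{LZ} for semistable tangent bundles and in Bie--Yu \cite{BY} for arbitrary positive slopes. The latter paper, which also studies the leaves of the destabilising foliations, is the closest to ours in method. Both measure slopes against a fixed polarisation. Weak positivity was applied to anticanonical divisors of foliations by Araujo--Druel \cite{AD} and Druel \cite{Druel}, and the induction on the rank is modelled on \cite{KMM}. What we add is Proposition \ref{p-main} and its use to vary $\alpha$, which removes any need for assumptions on the Picard number or the Cartier index of $X$.

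\section{Proof of the theorems}

By the Lefschetz principle we may work over $\mathbb C$. Throughout, $X$ is a canonical Fano variety of dimension $d$, and $L=-K_X$.

A resolution $\pi\colon Y\to X$ has $H^1(Y,\cO_Y)=0$, so $\Cl(X)$ is finitely generated. A \emph{movable class} on $X$ is a linear form $D\mapsto D\cdot\alpha$ on $\Cl(X)_\R$ which is non-negative on effective divisors; an example is $L^{d-1}$. By convex duality, a divisor lies in the interior of the effective cone if and only if it is positive on all nonzero movable classes. The ample divisor $L$ lies in this interior.

For a coherent sheaf $\cE$ put $\deg_\alpha\cE=c_1(\cE)\cdot\alpha$. This degree ignores subsets of codimension two, is additive in exact sequences, and is non-negative on torsion sheaves. The \emph{slopes} of a torsion-free sheaf are the ratios of degree to rank of the graded pieces of its Harder--Narasimhan (HN) filtration. The largest and smallest are written $\mu_{\max}$ and $\mu_{\min}$.

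We call a saturated subsheaf $\cF\subseteq T_X$ \emph{algebraic} if it is generically the kernel of the differential of a dominant rational map $X\dashrightarrow Z$. We may take $Z$ projective and, by Stein factorisation, assume that the map has connected fibres once resolved. We put $K_\cF=-c_1(\cF)$, so that $c_1(T_X/\cF)=K_\cF+L$. A prime divisor is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.

Besides the MMP in dimension at most 3, we use the following published results.

\begin{itemize}
\item[(A)] \emph{Tensor products} \cite[\S 2 and Theorem 4.2]{GKP}, \cite[\S 2]{CP}. For every movable class, HN filtrations exist, and $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products. (Apply the cited results on a resolution $\pi$ to the movable class $\alpha\circ\pi_*$, which vanishes on exceptional divisors.)

\item[(B)] \emph{Weak positivity} \cite[Proposition 4.1]{Druel}. Let $f\colon Y\to Z$ be a surjective morphism of projective varieties with connected fibres, with $Y$ smooth. Let $F$ be a very general fibre and $\cG=\ker df\subseteq T_Y$. Let $\Gamma$ be a $\Q$-divisor on $Y$ with snc support and coefficients in $[0,1]$. If $K_F+\Gamma|_F$ is pseudo-effective, then so is $K_\cG+\Gamma$. (The reference assumes $\kappa(K_F+\Gamma|_F)\ge0$. To get this form, add a small general ample $\Q$-divisor to $\Gamma$ and pass to the limit.)

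\item[(C)] \emph{Gap theorem} \cite[Theorem 1.4]{LX}, \cite{J-gap}. A normal $\Q$-Gorenstein variety of dimension at most 3 whose log discrepancies are all at least $\frac{13}{14}$ is canonical. (Note that $\frac{13}{14}>\frac{12}{13}$. In dimension less than 3, take the product with an affine space.)

\item[(D)] \emph{Index bound} \cite[Proposition 2.4]{CJ}. If $V$ is a canonical Fano 3-fold, then $IK_V$ is Cartier for some positive integer $I\le 840$. (Apply the cited result to a crepant $\Q$-factorial terminal model of $V$.)
\end{itemize}

\begin{prop}\label{p-main}
Let $d$ and $b$ be as in Theorem \ref{t-ind}, and let $0\ne\cF\subsetneq T_X$ be algebraic. Then there is a movable class $\beta$ with
$$
L\cdot\beta=14b \qquad\text{and}\qquad \deg_\beta(T_X/\cF)\ge1.
$$
\end{prop}

\begin{proof}
\emph{Step 1.} We assume that there is no such class and construct a boundary. Put $\eta=\frac1{14b}$. Then $\eta L-c_1(T_X/\cF)$ is positive on all nonzero movable classes, so it lies in the interior of the effective cone. There is a vertical prime divisor on $X$: take a zero of the pullback of a non-constant rational function on $Z$. Subtracting a small multiple of it keeps us in the effective cone. Hence there is a $\Q$-divisor $B\ge0$, having a vertical component, such that
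$$
K_\cF+B+(1-\eta)L\sim_\Q0.
$$

Take a log resolution $\pi\colon Y\to X$ of $(X,B)$ on which the map to $Z$ is a morphism, and let $F$ and $\cG$ be as in (B). Choose a general $0\le A\sim_\Q(1-\eta)\pi^*L$ with coefficients at most $\frac1{14}$. Since $\pi_*K_\cG=K_\cF$, there is a $\Q$-divisor $B_Y$ with $\pi_*B_Y=B$ and
\begin{equation}\label{e-triv}
K_\cG+B_Y+A\sim_\Q0.
\end{equation}
Form $\Pi$ from $B_Y$ by deleting the vertical components and the components with negative coefficient, and lowering every coefficient greater than $\frac1{14}$ to $\frac1{14}$. Then $\Pi+A$ has snc support and coefficients in $[0,\frac1{14}]$.

\medskip
\emph{Step 2.} We find a canonical Fano variety of smaller dimension. By \eqref{e-triv},
$$
\pi_*(K_\cG+\Pi+A)\sim_\Q-(B-\pi_*\Pi).
$$
The divisor $B-\pi_*\Pi$ is effective, and it is nonzero because $B$ has a vertical component. So $K_\cG+\Pi+A$ is not pseudo-effective, and by (B) neither is $K_F+(\Pi+A)|_F$. An MMP for the latter divisor therefore ends with a $\Q$-factorial Mori fibre space $F'\to T$. The log discrepancies of $(F,(\Pi+A)|_F)$ are at least $\frac{13}{14}$, and they do not decrease when we run the MMP or drop the boundary. So $F'$ is canonical by (C), and a general fibre $V$ of $F'\to T$ is a canonical Fano variety of dimension $n$, where $0<n\le\dim F<d$.

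\medskip
\emph{Step 3.} We compare degrees on $V$. For a $\Q$-divisor $D$ on $Y$, let $D_V$ be obtained by restricting to $F$, pushing forward to $F'$ and restricting to $V$. Put
$$
\delta(D)=D_V\cdot(-K_V)^{n-1}, \qquad v=(-K_V)^n.
$$
Both $K_Y$ and $K_\cG$ restrict to $K_F$, so $\delta(K_Y)=\delta(K_\cG)=-v$. Ampleness of $-(K_V+\Pi_V+A_V)$ and \eqref{e-triv} give
\begin{equation}\label{e-deg}
\delta(\Pi)<v-\delta(A)=\delta(B_Y).
\end{equation}
Thus some prime divisor $D$ with positive coefficient in $B_Y-\Pi$ has $D_V\neq0$. Such a $D$ is horizontal, so its coefficient in $\Pi$ is exactly $\frac1{14}$. As $D_V$ is integral and effective, \eqref{e-b} yields
$$
\delta(\Pi)\ge\frac{\delta(D)}{14}\ge\frac{v}{14b}=\eta v.
$$
But $X$ is canonical, so $K_Y+\pi^*L$ is effective and $\delta(\pi^*L)\ge v$. Hence $\delta(A)\ge(1-\eta)v$, and \eqref{e-deg} gives $\delta(\Pi)<\eta v$, a contradiction.
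\end{proof}

The first assertion of the next lemma is a case of the algebraicity criterion of Bost, Bogomolov--McQuillan and Campana--P\u aun \cite{Bost,BM,CP}. The second is a version for movable classes of the jet estimate in \cite{LZ,BY}. One count proves both.

\begin{lem}\label{l-jets}
Let $\alpha$ be a movable class, and let $\cF\ne0$ be a term of the HN filtration of $T_X$ with $\lambda:=\mu_{\min}(\cF)>0$. Then $\cF$ is algebraic. If $\cF=T_X$, then
$$
L^d\le\Big(\frac{d+1}{d}\cdot\frac{L\cdot\alpha}{\lambda}\Big)^d.
$$
\end{lem}

\begin{proof}
We work on the open set $U$ where $X$ is smooth and $\cF$ is a subbundle, of rank $r$ say. Its complement has codimension at least two. By (A), the slopes of $\cF\otimes\cF$ are at least $2\lambda$, while those of $T_X/\cF$ are less than $\lambda$. So the linear map $\cF\otimes\cF\to T_X/\cF$ given by the Lie bracket vanishes, and $\cF$ is a foliation.

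Take $m$ with $mL$ very ample and put $W=H^0(X,mL)$. Let $\cK_0=W\otimes\cO_U$, and let $\cK_{j+1}$ be the kernel of the map from $\cK_0$ to the bundle of $j$-jets of sections of $mL$ along the leaves. Taking leading terms gives inclusions
$$
\cK_j/\cK_{j+1}\subseteq\Sym^j\cF^*\otimes\cO_U(mL).
$$
So $\cK_j/\cK_{j+1}$ has rank $r_j\le\binom{j+r-1}{r-1}$ and, by (A), degree at most $r_j(mL\cdot\alpha-j\lambda)$. The $\cK_j$ are saturated, so they stabilise, say at $\cK=\cK_{k+1}$. The quotient $\cK_0/\cK$ has rank $h(m):=\sum r_j$. It is globally generated, so its degree is non-negative. Therefore
$$
\sum_j jr_j\le t\,h(m), \qquad\text{where } t=\frac{mL\cdot\alpha}{\lambda}.
$$
With $J=\lceil\frac{r+1}{r}t\rceil$ we get
$$
\frac{J}{r+1}\,h(m)\le\sum_j(J-j)r_j\le\sum_{j<J}(J-j)\binom{j+r-1}{r-1}=\binom{J+r}{r+1},
$$
that is,
\begin{equation}\label{e-count}
h(m)\le\binom{J+r}{r}=\Big(\frac{r+1}{r}\cdot\frac{L\cdot\alpha}{\lambda}\Big)^r\,\frac{m^r}{r!}+O(m^{r-1}).
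\end{equation}

Let $U_m\subseteq U$ be the dense open set where the $k$-jet map has its maximal rank $h(m)$. At $y\in U_m$ all higher jet maps have this same rank, so the fibre $\cK(y)\subseteq W$ consists of the sections vanishing on the leaf through $y$. Fix a point $x$ lying in every $U_m$, and let $G\subseteq X$ be the Zariski closure of its leaf. Then $h(m)=h^0(G,mL|_G)$ for large $m$. If $\cF=T_X$, then $G=X$ and \eqref{e-count} gives the volume bound.

In general, \eqref{e-count} gives $\dim G\le r$. Choose $m$ so large that the sections in $\cK(x)$ cut out $G$. The morphism $y\mapsto\cK(y)$ from $U_m$ to a Grassmannian is constant along leaves. Its fibre through $x$ lies in $G$, since the sections in $\cK(y)$ vanish at $y$. So its general fibres have dimension exactly $r$, and $\cF$ is generically the kernel of its differential.
\end{proof}

We also need a special case of Ou's generic nefness theorem \cite{Ou}, which now takes only a few lines.

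\begin{lem}\label{l-nef}
Every coherent quotient of $T_X$ has non-negative degree with respect to every movable class $\alpha$.
\end{lem}

\begin{proof}
We may assume $\alpha\ne0$, and it suffices to show that $T_X$ has no negative slope. Let $\cF$ be the largest HN term whose slopes are all positive. It is nonzero as $\deg_\alpha T_X=L\cdot\alpha>0$, and we may assume $\cF\ne T_X$. By Lemma \ref{l-jets} it is algebraic. Take a resolution $\pi\colon Y\to X$ on which the corresponding map is a morphism. Since $K_Y+\pi^*L$ is effective, (B) applies to a general $0\le\Gamma\sim_\Q\pi^*L$ and shows that $K_\cG+\pi^*L$ is pseudo-effective. Hence
$$
\deg_\alpha(T_X/\cF)=(K_\cF+L)\cdot\alpha\ge0.
$$
No slope of $T_X/\cF$ is positive, so they are all zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ind}]
For a movable class $\alpha$, let $\cF_\alpha$ be the largest HN term of $T_X$ whose slopes are all at least $1$, and put $\cQ_\alpha=T_X/\cF_\alpha$. The slopes of $\cQ_\alpha$ are less than $1$, so $\deg_\alpha\cQ_\alpha<d$.

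Suppose that $0\ne\cF_\alpha\ne T_X$. By Lemma \ref{l-jets} and Proposition \ref{p-main}, there is a movable class $\beta$ with $L\cdot\beta=14b$ and $\deg_\beta\cQ_\alpha\ge1$. We claim that
$$
\cF_\alpha\subsetneq\cF_{\alpha'}, \qquad\text{where } \alpha'=d(\alpha+\beta).
$$
Indeed, $\deg_{\alpha'}\cQ_{\alpha'}<d$ means that
$$
\deg_\alpha\cQ_{\alpha'}+\deg_\beta\cQ_{\alpha'}<1.
$$
Both terms are non-negative by Lemma \ref{l-nef}, so both are less than $1$. If the map $\cF_\alpha\to\cQ_{\alpha'}$ were nonzero, its image would have $\alpha$-degree at least $1$. Its cokernel has non-negative $\alpha$-degree by Lemma \ref{l-nef}, so we would get $\deg_\alpha\cQ_{\alpha'}\ge1$. Hence $\cF_\alpha\subseteq\cF_{\alpha'}$. The inclusion is strict because $\deg_\beta\cQ_{\alpha'}<1\le\deg_\beta\cQ_\alpha$. This proves the claim, and since both subsheaves are saturated, the rank has gone up.

Now start from any movable class with $L\cdot\alpha=d$. Then $T_X$ has degree equal to its rank, so $\cF_\alpha\ne0$. After replacing $\alpha$ by $\alpha'$ at most $d-1$ times, we reach a class with $\cF_\alpha=T_X$ and
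$$
L\cdot\alpha\le d^d+14b\,(d+d^2+\dots+d^{d-1}).
$$
Thus $\frac{d+1}{d}L\cdot\alpha$ is at most $224b+36$ if $d=3$, and at most $1470b+320$ if $d=4$. Lemma \ref{l-jets}, in which now $\lambda\ge1$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-4d}]
A canonical Fano variety of dimension 1 or 2 is $\mathbb P^1$ or a del Pezzo surface with Du Val singularities. Its anticanonical divisor is Cartier and has volume at most $9$, so \eqref{e-b} holds with $b=9$. By Theorem \ref{t-ind}, every canonical Fano 3-fold $V$ has $(-K_V)^3\le2052^3$. By (D), every prime divisor $S$ on $V$ has $(-K_V)^2\cdot S\ge840^{-2}$. So for $d=4$ we can take
$$
b=840^2\cdot2052^3<6.1\cdot10^{15}.
$$
Then $1470b+320<10^{19}$, and Theorem \ref{t-ind} gives $\vol(-K_X)<10^{76}$.
\end{proof}

\end{document}
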